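# A sharp criterion for convergence away from a singular set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Riemannian $n$-manifolds with a uniform lower Ricci bound converge, away from a singular set, to an incomplete manifold $(U,g)$. We prove that their measured Gromov–Hausdorff limit is the metric completion of $U$ if and only if the points of the completion with lower volume density at most $1/2$ form an $\mathcal H^{n-1}$-null set. No diameter, area, volume or orientation hypothesis is needed, the constant $1/2$ is sharp, and the Ricci bound can be relaxed to a strong Kato bound. This corrects and strengthens theorems of Lakzian and Lakzian–Sormani. The main tool is a Lipschitz–volume rigidity theorem with no curvature or topological assumption on the domain.

## 1. Introduction

Throughout, $n\ge2$, and manifolds are connected and have no boundary.

### 1.1 Previous results

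Let $g_i$ be metrics on a closed oriented manifold $M^n$ that converge smoothly to $g$ on compact subsets of $U=M\setminus S$, where $S$ is closed. Let $Y$ be the metric completion of $(U,g)$. When does $M_i=(M,g_i)$ converge to $Y$?

Lakzian and Sormani [LS] studied this question under the following hypotheses, in which $W_j$ is a connected precompact exhaustion of $U$:

$$\operatorname{diam}M_i\le D_0,\tag{D}$$
$$\operatorname{Vol}_{g_i}(\partial W_j)\le A_0,\tag{A}$$
$$\operatorname{Vol}_{g_i}(M\setminus W_j)\le V_j,\qquad V_j\to0.\tag{V}$$

Lakzian's main theorem [L, Theorem 1.3] asserts that (D), (A), (V), a uniform lower Ricci bound and $\mathcal H^{n-1}(S)=0$ imply $d_{GH}(M_i,Y)\to0$. A second theorem [L, Theorem 1.5] replaces the condition on $S$ by further conditions on the exhaustion. The main one is that the sum of the diameters of the components of $\partial W_j$ tends to zero. Both theorems have intrinsic flat versions with no curvature assumption.

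Allen later found a counterexample to the intrinsic flat theorem of [LS], and the erratum to [LS] notes that [L] also needs revision. The corrected Gromov–Hausdorff theorem [LS, Theorem 1.2] is the best general result of this kind that we know. Besides (D), (A), (V) and the Ricci bound, it assumes that $S$ is a submanifold of codimension two and that

$$g_i\ge(1-\delta_i)^2g\quad\text{on all of }U,\qquad\delta_i\to0.\tag{B}$$

Whether (A) is needed was left open; see [L, Remark 3.3]. If one already knows that the complement of $U$ *in the limit space* is $\mathcal H^{n-1}$-null, the limit can be identified using Cheeger–Colding [CC2, §3]. Rong and Zhang [RZ] do this for Calabi–Yau degenerations.

In Section 5 we show that [L, Theorem 1.3] is false as stated, even when $S$ is a point and every $M_i$ is a round sphere. We replace it by a necessary and sufficient condition that involves only $(U,g)$.

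### 1.2 New results

Let $(U,g)$ be any Riemannian $n$-manifold and $(Y,d_Y)$ its metric completion. Let $\mu$ be the volume measure of $g$, extended by zero to $Y$. With $\omega_n$ the volume of the Euclidean unit ball, put

$$\theta(y)=\liminf_{r\to0}\frac{\mu(B_Y(y,r))}{\omega_nr^n},\qquad \Sigma=\{y\in Y:\theta(y)\le\tfrac12\}.\tag{1}$$

Complete Riemannian $n$-manifolds $(M_i,g_i)$, with distances $d_i$, **converge on $U$** if there are open sets $U_i\subset U$ and smooth embeddings $\phi_i:U_i\to M_i$ such that each compact subset of $U$ lies in $U_i$ for large $i$, and $\phi_i^*g_i\to g$ locally uniformly. Only $C^0$ convergence is required, and the topology of $M_i$ may vary.

Our curvature hypothesis is

$$\operatorname{Ric}_{g_i}\ge-\Lambda g_i\quad\text{for all }i,\tag{R}$$

or, more generally, the strong Kato bound of [CMT1, CMT2]:

$$\sup_{i}\sup_{x\in M_i}\int_0^t\!\!\int_{M_i}H_i(s,x,y)\operatorname{Ric}_-(y)\,d\mathrm{vol}_i(y)\,ds\le\beta(t)\qquad(0<t\le t_0).\tag{K}$$

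Here $H_i$ is the heat kernel, $\operatorname{Ric}_-$ is the negative part of the least Ricci eigenvalue, and $\beta$ is nondecreasing with $\int_0^{t_0}\sqrt{\beta(t)}\,dt/t<\infty$.

**Theorem A.** *Suppose that $M_i$ converge on $U$ and satisfy (R) or (K). Let $p\in U$. The following are equivalent.*

* *(a) $(M_i,d_i,\mathrm{vol}_i,\phi_i(p))\to(Y,d_Y,\mu,p)$ in the pointed measured Gromov–Hausdorff sense.*
* *(b) $\mathcal H^{n-1}(\Sigma)=0$.*
* *(c) The set $\{\theta\ne1\}$ has Hausdorff dimension at most $n-2$.*

*If these hold, then $d_i(\phi_ix,\phi_iy)\to d_Y(x,y)$ for all $x,y\in U$. If in addition $Y$ is bounded, then $Y$ is compact, $M_i$ is compact for large $i$, $d_{GH}(M_i,Y)\to0$, and $\operatorname{Vol}M_i\to\operatorname{Vol}U$.*

*Conversely, if the $M_i$ are closed, $d_{GH}(M_i,Y)\to0$ and $\operatorname{Vol}M_i\to\operatorname{Vol}U$, then (b) holds.*

Hypothesis (V) implies $\operatorname{Vol}M_i\to\operatorname{Vol}U<\infty$. So under the hypotheses of [L, Theorem 1.3], its conclusion holds exactly when $Y$ is bounded and $\mathcal H^{n-1}(\Sigma)=0$. In that case (D), (A), (V), orientability and the condition on $S$ can all be dropped.

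There are also criteria that can be checked inside $U$. Let $\mathcal H^{n-1}_\infty(A)$ be the infimum of $\sum r_k^{n-1}$ over countable covers of $A\subset Y$ by balls of radii $r_k$.

**Corollary B.** *Suppose that $M_i$ converge on $U$ and satisfy (R) or (K). Then (a)–(c) hold in each of the following cases.*

1. *There are open sets $W_j\Subset U$ such that each point of $U$ lies in $W_j$ for all large $j$, and $\liminf_j\mathcal H^{n-1}_\infty(\partial W_j)=0$.*
2. *$U=M\setminus S$, where $(M,g_0)$ is a closed Riemannian manifold, $S$ is closed, $\mathcal H^{n-1}_{g_0}(S)=0$, and $g\le Cg_0$ for some constant $C$. In this case $Y$ is compact.*

Condition (B) implies $g\le Cg_0$. So part 2 strengthens the corrected theorem of [LS]: it allows every closed $\mathcal H^{n-1}$-null set $S$, weakens (B), and removes (D), (A), (V) and orientability. Part 1 strengthens [L, Theorem 1.5]: the sum of the diameters may be replaced by the sum of their $(n-1)$st powers, and the other diameter, area and volume hypotheses are unnecessary.

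The main work is in the following theorem. Admissible targets are defined in Section 2. They include all noncollapsed $\mathrm{RCD}(-\Lambda,n)$ spaces and all noncollapsed limits under (K).

**Theorem C.** *Let $(X,d,m)$ be an admissible target. Let $Y$ be any nonempty complete separable metric space with a Borel measure $\mu$ of full support, and define $\theta$ and $\Sigma$ by (1). Suppose that*

$$\theta\ge1\quad\mu\text{-almost everywhere},\qquad\mathcal H^{n-1}(\Sigma)=0.$$

*Then every 1-Lipschitz map $\pi:Y\to X$ with $\pi_*\mu\le m$ is an isometry onto $X$, and $\pi_*\mu=m$.*

Lipschitz–volume rigidity was proved by Li and Wang [LW] when both spaces are noncollapsed Ricci limits. Connell et al. [C+] and Li, Pasqualetto and Qian [LPQ] proved it when both are noncollapsed RCD spaces. The paper [LPQ] also treats rectifiable domains, assuming that the map is open and locally bi-Lipschitz. Theorem C contains the RCD results for domains without boundary. It does not assume that $Y$ has a curvature bound, or even that $Y$ is connected or locally compact.

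Finally, Section 6 removes the diameter and area hypotheses from the corrected intrinsic flat theorem.

## 2. Admissible targets

Let $(X,d)$ be a proper geodesic space with a Borel measure $m$. We write $B(x,r)$ and $\bar B(x,r)$ for open and closed balls. A point $x$ is **regular** if $(X,d/r,m/r^n,x)$ converges to $(\mathbb R^n,|\cdot|,\mathcal L^n,0)$ as $r\to0$, in the pointed measured Gromov–Hausdorff sense.

We use a version of the test plans of [AGS]. A **plan** with constants $L,D>0$ is a Borel probability measure $\Pi$ on $C([0,1],X)$ such that:

* $\Pi$ is concentrated on $L$-Lipschitz curves lying in a fixed bounded set;
* for every $u\in[0,1]$, the law of $\gamma_u$ is at most $Dm$.

Plans remain plans after conditioning on an event of positive probability, reversing time, or restricting to a fixed subinterval and reparametrizing. The length of $\gamma$ is denoted $\ell(\gamma)$.

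We call $X$ an **admissible target** if it has the following three properties.

**(X1)** For each bounded set $\Omega$ there is $C_0\ge1$ such that $C_0^{-1}r^n\le m(B(x,r))\le C_0r^n$ for $x\in\Omega$ and $0<r\le1$.

**(X2)** For each bounded set $\Omega$ and each $\varepsilon>0$ there is $C_1$ with the following property. Any Borel sets $A_0,A_1\subset\Omega$ of positive measure admit a plan with $D=C_1/\min\{m(A_0),m(A_1)\}$ for which, almost surely,
$$\gamma_0\in A_0,\qquad\gamma_1\in A_1,\qquad\operatorname{Lip}\gamma\le(1+\varepsilon)d(\gamma_0,\gamma_1).$$

**(X3)** The regular points have full $m$-measure. Moreover, $\mathcal H^{n-1}$-almost every point $x$ is regular or satisfies $\liminf_{r\to0}m(B(x,r))/(\omega_nr^n)\le1/2$.

The next proposition collects the known results about curvature that we use.

**Proposition 2.1.**

1. *Every noncollapsed $\mathrm{RCD}(-\Lambda,n)$ space is an admissible target.*
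2. *Let $(M_i,p_i)$ be complete pointed $n$-manifolds satisfying (R) or (K), with $\liminf_i\mathrm{vol}_iB(p_i,r)>0$ for each $r>0$. Then a subsequence converges in the pointed measured Gromov–Hausdorff sense. Every limit is an admissible target with $m=\mathcal H^n$, and its nonregular points have Hausdorff dimension at most $n-2$.*

*Proof.* (1) By [DG], the volume density is at most 1 everywhere. It equals 1 exactly at the regular points, and these have full measure. Outside a set of dimension at most $n-2$, some tangent cone is $\mathbb R^n$ or a half-space, so the density is $1$ or $1/2$. With the Bishop–Gromov inequality, this gives (X1) and (X3).

Rajala [R] proved the following for proper $\mathrm{CD}(K,N)$ spaces. Two probability measures with bounded supports and densities at most $D$ are joined by a Wasserstein geodesic with densities at most $CD$. Here $C$ depends only on $K$, $N$ and a bound for the diameter of the union of the supports. Apply this to the normalized restrictions of $m$ to $A_0$ and $A_1$, and represent the Wasserstein geodesic by a probability measure on geodesics. This gives (X2).

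(2) Under (R), use Gromov compactness, the volume convergence and codimension two theorems of [CC1], and part (1).

Under (K), compactness and volume convergence are proved in [CMT1]. The Euclidean tangent cones at points of density one, and the codimension two bound for the remaining points, are in [CMT2, Theorem 1.3, §5 and Appendix]. These results are extended from closed to complete manifolds in [CMT3]. The almost monotonicity of volume ratios [CMT3, Theorem C] gives (X1).

For (X2), apply [CMT3, Theorem A and Corollary B] with a small time parameter. Since $\beta(t)\to0$ as $t\to0$, for each $\varepsilon>0$ the limit carries a distance $d'$ and a measure $m'$ with
$$d\le d'\le(1+\varepsilon)d,\qquad m\le m'\le(1+\varepsilon)^2m,$$
such that $(X,d',m')$ is $\mathrm{RCD}(K',N')$ for some finite $K',N'$. Rajala's theorem in that space gives (X2). ∎

From now on $X$ is an admissible target. The first lemma is a standard estimate of the kind used in [CC2, §3].

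**Lemma 2.2.** *For each bounded set $\Omega$ there is $C$ with the following property. If $\Pi$ is a plan with constants $L,D$ whose curves lie in $\Omega$, then for $z\in X$ and $0<\rho\le\min\{L,1/3\}$,*
$$\Pi\{\gamma\text{ meets }\bar B(z,\rho)\}\le CLD\rho^{n-1}.$$

*Proof.* We may assume that the ball meets $\Omega$. An $L$-Lipschitz curve that meets it spends time at least $\rho/L$ in $B(z,3\rho)$. The expected time spent there is at most $Dm(B(z,3\rho))\le CD\rho^n$. ∎

**Lemma 2.3.** *Let $\bar B_j=\bar B(z_j,\rho_j)$ be countably many balls with $\sum_j\rho_j^{n-1}<\infty$. Put*
$$\nu(w,\rho)=\sum_{j:\ \bar B_j\cap B(w,\rho)\ne\emptyset}\rho_j^{n-1}.$$
*For every plan, almost every curve that misses all the $\bar B_j$ satisfies*
$$\sup_{u\in[0,1]}\nu(\gamma_u,\rho)=o(\rho^{n-1})\qquad\text{as }\rho\to0.\tag{2}$$

*Proof.* Fix $\kappa>0$. Define $\nu_J$ like $\nu$, using only the indices $j>J$. Put
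$$\lambda_J=\sum_{j>J}\rho_j^{n-1}\delta_{z_j},\qquad \tau_J=\lambda_J(X),$$
$$Z_J=\{w:\nu_J(w,\rho)>\kappa\rho^{n-1}\text{ for some }\rho>0\}.$$

Let $w\in Z_J\setminus\bigcup_{j>J}B(z_j,2\rho_j)$, and choose $\rho$ as in the definition of $Z_J$. Then $\rho^{n-1}<\tau_J/\kappa$. If $j>J$ and $\bar B_j$ meets $B(w,\rho)$, then $2\rho_j\le d(w,z_j)<\rho+\rho_j$, so $z_j\in B(w,2\rho)$. Hence $\lambda_J(B(w,2\rho))>\kappa\rho^{n-1}$.

Apply the $5r$-covering lemma to these balls $B(w,2\rho)$, and add the balls $B(z_j,2\rho_j)$ for $j>J$. We obtain a cover of $Z_J$ by balls whose radii have $(n-1)$st powers summing to at most $(10^{n-1}/\kappa+2^{n-1})\tau_J$. This tends to zero as $J\to\infty$. By Lemma 2.2, almost every curve misses some $Z_J$.

If such a curve also misses all the $\bar B_j$, it has positive distance from $\bar B_1\cup\dots\cup\bar B_J$. Therefore $\nu(\gamma_u,\rho)\le\kappa\rho^{n-1}$ for all $u$, once $\rho$ is small. Finally let $\kappa$ run through a sequence tending to zero. ∎

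## 3. Proof of Theorem C

The hypotheses on $\pi$ give
$$\mu(B_Y(y,r))\le\pi_*\mu(B(\pi y,r))\le m(B(\pi y,r)).\tag{3}$$

### 3.1 Reduction to an estimate along curves

Let $E$ be the set of $y\in Y$ such that $\theta(y)\ge1$ and $m(B(\pi y,r))/(\omega_nr^n)\to1$ as $r\to0$. This is a Borel set. It has full $\mu$-measure, by (X3) and $\pi_*\mu\le m$.

The map $\pi$ is injective on $E$, since two points of $E$ with the same image would force $m$ to have lower density at least 2 there. By the Lusin–Souslin theorem, $F=\pi(E)$ is Borel and the inverse $\sigma:F\to E$ is a Borel map.

**Lemma 3.1.** *For each $\varepsilon\in(0,1)$, the set $F$ is a countable union of sets on which $\sigma$ is $(1+2\varepsilon)$-Lipschitz.*

*Proof.* Choose $\delta>0$ with $(1-\delta)((1+\varepsilon)^n+\varepsilon^n)>(1+\delta)(1+\varepsilon)^n$. Let $E_j$ consist of the $y\in E$ such that, for all $r\le1/j$,
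$$\mu(B_Y(y,r))\ge(1-\delta)\omega_nr^n,\qquad m(B(\pi y,r))\le(1+\delta)\omega_nr^n.$$
These sets cover $E$.

Suppose $y,y'\in E_j$ and $0<\rho=d(\pi y,\pi y')\le1/(2j)$. Both $B_Y(y,(1+\varepsilon)\rho)$ and $B_Y(y',\varepsilon\rho)$ are mapped into $B(\pi y,(1+\varepsilon)\rho)$. By the choice of $\delta$ and $\pi_*\mu\le m$, they cannot be disjoint. Hence $d_Y(y,y')\le(1+2\varepsilon)\rho$. Now divide each $\pi(E_j)$ into countably many sets of diameter at most $1/(2j)$. ∎

A **test function** is a bounded 1-Lipschitz function $f:Y\to[0,\infty)$. It defines a Borel function on $X$ by
$$\hat f=f\circ\sigma\ \text{ on }F,\qquad\hat f=0\ \text{ on }X\setminus F.$$

**Proposition 3.2.** *For every test function $f$ and every plan, almost every curve satisfies*
$$|\hat f(\gamma_0)-\hat f(\gamma_1)|\le\ell(\gamma).\tag{4}$$

*Proof of Theorem C from Proposition 3.2.* We have $m(F)\ge\mu(E)>0$. Suppose $m(X\setminus F)>0$. Then (X2) gives a plan from a subset of $F$ to a subset of $X\setminus F$, with some Lipschitz constant $L$. The constant function $f=L+1$ violates (4).

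So $F$ has full measure. By (3) and the definition of $E$, the ratio $\pi_*\mu(B(x,r))/m(B(x,r))$ tends to 1 at each $x\in F$. Lebesgue differentiation, which is valid by (X1), gives $\pi_*\mu=m$.

Let $a,b\in Y$ and $\varepsilon>0$. The sets $A_0=\pi(E\cap B_Y(a,\varepsilon))$ and $A_1=\pi(E\cap B_Y(b,\varepsilon))$ have positive measure. Apply (4) to the plan given by (X2) and to $f=\min\{d_Y(a,\cdot),d_Y(a,b)\}$. This gives
$$d_Y(a,b)-2\varepsilon\le(1+\varepsilon)\big(d(\pi a,\pi b)+2\varepsilon\big).$$
Letting $\varepsilon\to0$ shows that $\pi$ preserves distances. Its image is complete and dense, so it is all of $X$. ∎

### 3.2 Proof of Proposition 3.2

We show that a failure of (4) reproduces itself at a much smaller scale, next to a large ball that is almost disjoint from a superlevel set of $\hat f$. Iterating produces a point of $\Sigma$ whose image avoids a prescribed cover of $\pi(\Sigma)$, which is a contradiction. Nested constructions of points with prescribed density also occur in Federer-type criteria for finite perimeter; compare Lahti [La].

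Suppose that (4) fails with positive probability for some test function and some plan. Let $N\subset X$ be the union of $\pi(\Sigma)$ and the $\mathcal H^{n-1}$-null exceptional set in (X3). Then $\mathcal H^{n-1}(N)=0$.

Cover $N$ by open balls $B_j=B(z_j,\rho_j)$. By Lemma 2.2, we can make $\sum\rho_j^{n-1}$ so small that, with positive probability, a curve violates (4) and misses every closed ball $\bar B_j$. Fix these balls.

Call a curve **free** if it misses every $\bar B_j$. Call a test function $f$ **defective** if some plan is concentrated on free curves that violate (4) for $f$. By conditioning, a defective function exists.

**Step 1: localization.** *If $f$ is defective and $\delta>0$, there is a defective $f_*$ with $\{f_*>0\}\subset\{f>0\}$ and $\operatorname{diam}\{f_*>0\}\le2\delta$.*

Take a plan showing that $f$ is defective, and divide $[0,1]$ into equal intervals of length less than $\delta/L$. Almost every curve violates (4) on at least one of these subarcs. After restricting, conditioning and possibly reversing time, we have a plan of free curves with
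$$\ell(\gamma)<\min\{\delta,\ \hat f(\gamma_0)-\hat f(\gamma_1)\}.$$

For such a curve, $\gamma_0\in F$. Choose a rational $\rho$ strictly between the two sides of this inequality. Then choose $y$ in a fixed countable dense subset of $Y$, so close to $\sigma(\gamma_0)$ that
$$\rho-d_Y(y,\sigma(\gamma_0))>\ell(\gamma),\qquad f(y)-\hat f(\gamma_1)>\rho.$$

Put $f_*=(\rho-d_Y(y,\cdot))_+$. Since $f(y)>\rho$, we have $f_*\le f$. Also $\hat f_*(\gamma_0)>\ell(\gamma)$. Finally $\hat f_*(\gamma_1)=0$, because either $\gamma_1\notin F$, or $d_Y(y,\sigma(\gamma_1))\ge f(y)-\hat f(\gamma_1)>\rho$.

There are only countably many pairs $(y,\rho)$, so one pair works with positive probability. This proves Step 1.

**Step 2: an almost empty ball.** *Let $f$ be defective and let $k\ge10$ be an integer. There are $r\in(0,k^{-3})$, $t\ge0$, points $w,x\in X$ and a defective $f_*$ such that, with $s=kr$ and $R=k^2r$,*
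$$R\le d(w,x)<R+r,\tag{5}$$
$$m\big(B(w,R)\cap\{\hat f>t\}\big)\le r^n,\tag{6}$$
$$\{f_*>0\}\subset\{f>t+s\}\cap\pi^{-1}(B(x,10r)).\tag{7}$$

*Choice of a curve.* Let $G$ be a Borel set of full $m$-measure consisting of Lebesgue points of $\hat f$. By Fubini's theorem and Lemma 2.3, there is a free $L$-Lipschitz curve $\gamma$ such that:

* $\gamma$ violates (4) and satisfies (2);
* the set $I=\gamma^{-1}(G)$ has full measure in $[0,1]$ and contains $0$ and $1$.

Fix this curve. Let $\Omega$ be its 1-neighbourhood, let $C_0$ be the constant in (X1), and put $\eta=C_0^{-2}(4k^2)^{-n}$. Note that $2\eta\le C_0^{-1}$. In the rest of this step, $k$, $\gamma$ and $\eta$ are fixed while $r\to0$.

Define
$$q_r(x)=\min\big\{t\ge0:\ m(B(x,r)\cap\{\hat f>t\})\le\eta r^n\big\},\qquad Q_r(w)=\sup_{x\in B(w,R)}q_r(x).$$
The minimum exists because the measure is right-continuous in $t$ and vanishes for large $t$.

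Let $w\in G$ be a point of $\gamma$, and let $\tau>0$. The set $B(w,R+r)\cap\{|\hat f-\hat f(w)|>\tau\}$ has measure $o(r^n)$, whereas $m(B(x,r))\ge2\eta r^n$ for all $x\in B(w,R)$. So for small $r$ we have $|q_r(x)-\hat f(w)|\le\tau$ for all these $x$. Hence
$$Q_r(\gamma_u)\to\hat f(\gamma_u)\qquad\text{for every }u\in I.\tag{8}$$

*Existence of a jump.* We claim that for arbitrarily small $r$ there are points $w,w'$ on $\gamma$ with
$$d(w,w')\le r,\qquad Q_r(w')>Q_r(w)+(k+10)r.\tag{9}$$
Otherwise, subdividing parameter intervals gives, for all small $r$ and all $u,v$,
$$|Q_r(\gamma_u)-Q_r(\gamma_v)|\le(k+10)(L|u-v|+r).$$
By (8), $\hat f\circ\gamma$ then agrees on $I$ with a Lipschitz function $h:[0,1]\to\mathbb R$.

By Lemma 3.1, $X$ is covered by countably many sets $P$ on which $\hat f$ is $(1+2\varepsilon)$-Lipschitz, one of them being $X\setminus F$. All but countably many points of $I\cap\gamma^{-1}(P)$ are accumulation points of that set. At such a point, $|h'|\le(1+2\varepsilon)|\dot\gamma|$ whenever the derivative $h'$ and the metric speed $|\dot\gamma|$ exist. So this inequality holds almost everywhere. Integrating and letting $\varepsilon\to0$ gives (4) for $\gamma$, a contradiction. This proves the claim.

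*Proof of (5) and (6).* Take $r,w,w'$ as in (9), and set $t=Q_r(w)$. By the definition of $Q_r$,
$$m\big(B(x',r)\cap\{\hat f>t\}\big)\le\eta r^n\qquad\text{for every }x'\in B(w,R).\tag{10}$$
By (9) there is $x\in B(w',R)$ with $q_r(x)>t+s+10r$. This point cannot lie in $B(w,R)$, so (5) holds.

By (X1), a maximal $r$-separated subset of $B(w,R)$ has at most $C_0^2(4R/r)^n=1/\eta$ points. Summing (10) over these points gives (6).

*The new function.* Put
$$f_*=\min\big\{(f-t-s)_+,\ \big(10r-d(\pi(\cdot),x)\big)_+\big\}.$$
This is a test function satisfying (7). It remains to show that it is defective when $r$ is small.

Let $x'$ be the point at distance $r$ from $x$ on a geodesic from $x$ to $w$. By (5), $x'\in B(w,R)$. Define
$$A_0=B(x,r)\cap\{\hat f>t+s+10r\},\qquad A_1=B(x',r)\cap\{\hat f\le t\}.$$
The choice of $x$ gives $m(A_0)>\eta r^n$, and (10) gives $m(A_1)\ge\eta r^n$. Moreover, $\hat f_*>9r$ on $A_0$ and $\hat f_*=0$ on $A_1$.

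Points of $A_0$ and $A_1$ are at distance less than $3r$. So (X2), with $\varepsilon=1$, gives a plan from $A_0$ to $A_1$ with constants $6r$ and $C_1/(\eta r^n)$. Almost all its curves violate (4) for $f_*$, and they lie in $B(x,7r)\subset B(w,2R)\subset\Omega$.

By (2), $\nu(w,2R)=o(r^{n-1})$, uniformly over the points $w$ of $\gamma$. In particular, all the balls $\bar B_j$ that meet $B(w,2R)$ have radius at most $6r$ once $r$ is small. By Lemma 2.2, the probability that a curve of the new plan is not free is at most
$$C\cdot6r\cdot\frac{C_1}{\eta r^n}\cdot\nu(w,2R)=o(1).$$
Choose $r$ in (9) so small that this is less than 1. Conditioning on the free curves shows that $f_*$ is defective. This proves Step 2.

**Step 3: the limit point.** Start with a defective function $f_{10}$. Given $f_k$, apply Step 2 with the integer $k$, obtaining $r_k,s_k,R_k,t_k,w_k,x_k$. Then apply Step 1 to the resulting function, with $\delta=1/k$, to obtain $f_{k+1}$.

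The sets $O_k=\{f_k>0\}\subset Y$ are nested, and their diameters tend to zero. Since $f_k$ is defective, $O_k$ contains a point $y_k$ whose image under $\pi$ is an endpoint of a free curve. By completeness, $y_k$ converges to a point $y\in\bigcap_k\overline{O_k}$.

Put $z=\pi(y)$. The set $\bigcup_jB_j$ is open and contains none of the points $\pi(y_k)$, so $z\notin N$. It follows that
$$\theta(y)>\tfrac12.\tag{11}$$
By (3), the lower density of $m$ at $z$ also exceeds $1/2$. Since $z\notin N$, the point $z$ is regular.

From (7) we get $f_k(y)\ge t_k+s_k$ and $d(z,x_k)\le10r_k$. Thus $f_k>t_k$ on $B_Y(y,s_k)$, and $\pi$ maps $E\cap B_Y(y,s_k)$ into $B(z,s_k)\cap\{\hat f_k>t_k\}$. By (6),
$$\mu(B_Y(y,s_k))\le r_k^n+m\big(B(z,s_k)\setminus B(w_k,R_k)\big).\tag{12}$$
By (5), $|d(z,w_k)-R_k|\le11r_k$. Recall that $s_k\to0$, $r_k/s_k\to0$ and $R_k/s_k\to\infty$.

Fix $b>1$. For large $k$, let $c_k$ be the point at distance $bs_k$ from $z$ on a geodesic from $z$ to $w_k$. Then
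$$B(c_k,bs_k-11r_k)\subset B(w_k,R_k).$$
Rescale distances by $1/s_k$. Since $z$ is regular, the rescaled spaces converge to $\mathbb R^n$. Along a subsequence, $c_k$ converges to $be$ for some unit vector $e$. So (12) gives
$$\omega_n\theta(y)\le\mathcal L^n\big(\bar B(0,1)\setminus B(be,b)\big).$$
As $b\to\infty$, the right side tends to $\omega_n/2$. This contradicts (11), and completes the proofs of Proposition 3.2 and Theorem C. ∎

## 4. Proofs of Theorem A and Corollary B

**Lemma 4.1.** *Suppose that $M_i$ converge on $U$ and satisfy (R) or (K). Every subsequence has a further subsequence along which $(M_i,\phi_i(p))$ converges to a space $X$ as in Proposition 2.1(2), and $\phi_i$ converges locally uniformly to the restriction of a 1-Lipschitz map $\pi:Y\to X$. The map $\pi|_U$ is an injective open local isometry, and $\pi_*\mu=m|_{\pi(U)}$.*

*Proof.* Local uniform convergence of the metrics gives the lower volume bounds at $\phi_i(p)$ required in Proposition 2.1. It also gives
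$$\limsup_id_i(\phi_ia,\phi_ib)\le d_Y(a,b)\qquad(a,b\in U),\tag{13}$$
and uniform local Lipschitz bounds for the $\phi_i$. The Arzelà–Ascoli theorem produces a 1-Lipschitz limit map on $U$, which extends to $Y$.

Fix $x\in U$, and choose $r$ so that $\bar B_Y(x,5r)$ is a compact subset of $U$. On this ball, $\phi_i$ changes lengths and volumes by factors $1+o(1)$. The set $\phi_i(B_Y(x,5r))$ is open, and a curve starting in $\phi_i(B_Y(x,2r))$ needs length at least $(3-o(1))r$ to leave it. Consequently
$$d_i(\phi_ia,\phi_ib)=(1+o(1))\,d_Y(a,b)\qquad\text{for }a,b\in B_Y(x,2r),$$
and $B(\phi_ix,3r/2)\subset\phi_i(B_Y(x,2r))$ for large $i$.

In the limit, $\pi$ maps $B_Y(x,r)$ isometrically onto $B(\pi x,r)$ and carries $\mu$ to $m$ there. If $y\in U\setminus B_Y(x,2r)$, injectivity of $\phi_i$ gives $d(\pi x,\pi y)\ge3r/2$. So $\pi|_U$ is injective, and $\pi_*\mu=m|_{\pi(U)}$. ∎

**Proof of Theorem A.** Proposition 2.1(2) shows that (a) implies (c). Clearly (c) implies (b).

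Assume (b). The measure $\mu$ has full support and is concentrated on $U$, where $\theta=1$. By Theorem C, every map $\pi$ obtained in Lemma 4.1 is a measure-preserving isometry onto $X$. This applies to every subsequence, so we obtain (a) and the convergence of distances.

If $Y$ is also bounded, it is compact, because $X$ is proper. Geodesic spaces that converge in the pointed sense to a compact space eventually have uniformly bounded diameters. Hence the unpointed spaces and their total volumes converge.

For the last assertion, $Y$ is complete and is a Gromov–Hausdorff limit of compact spaces, so it is compact. Proposition 2.1(2) gives
$$\mathcal H^n(Y)=\lim_i\operatorname{Vol}M_i=\operatorname{Vol}U=\mathcal H^n(U).$$
Thus $\mu=\mathcal H^n$ on $Y$. The same proposition now gives (c), and hence (b). ∎

**Proof of Corollary B.** (1) This part uses only Lemma 2.2, in the manner of [CC2, §3]. Take $X$ and $\pi$ from Lemma 4.1. Pass to a subsequence of the $W_j$ with $\sum_j\mathcal H^{n-1}_\infty(\partial W_j)<\infty$.

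For any plan, Lemma 2.2 and the Borel–Cantelli lemma show that almost every curve misses $\pi(\partial W_j)$ for all large $j$. The set $\pi(W_j)$ is open, and its boundary lies in $\pi(\partial W_j)$ because $\overline{W_j}$ is compact. So almost every curve that starts in $\pi(U)$ stays in $\pi(U)$, and lifts to a curve of the same length in $U$.

By (X2), it follows that $m(X\setminus\pi(U))=0$. Apply (X2) also to small $\varepsilon$-balls around $\pi a$ and $\pi b$, where $a,b\in U$. Lifting one of the curves gives
$$d_Y(a,b)-2\varepsilon\le(1+\varepsilon)\big(d(\pi a,\pi b)+2\varepsilon\big).$$
So $\pi$ is a measure-preserving isometry onto $X$, and (a) follows.

(2) For large $j$, cover $S$ by finitely many open $g_0$-balls centred on $S$, with $\sum_k r_k^{n-1}<1/j$. Let $W_j$ be the complement of the union of their closures. Each point of $U$ lies in $W_j$ for all large $j$. The set $\partial W_j$ lies in $U$ and in the union of the boundary spheres. Since $g\le Cg_0$, its $\mathcal H^{n-1}$-measure for $g$ is $O(1/j)$. So part (1) applies.

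The same argument applies to the constant sequence $(M,g_0)$. It shows that the intrinsic distance of $(U,g_0)$ is the restriction of the distance of $(M,g_0)$; compare [L, Lemma 3.1]. Since $g\le Cg_0$, the space $Y$ is bounded, and hence compact. ∎

## 5. Sharpness

**Proposition 5.1.** *For every $n\ge2$ there are metrics $g_i$ on $\mathbb S^n$, each isometric to the unit round sphere, that converge smoothly away from one point and satisfy (D), (A) and (V), but for which $Y$ is not isometric to the round sphere. Moreover $\theta\ge1/2$ everywhere on $Y$, and $\mathcal H^{n-1}(\Sigma)$ can be made arbitrarily small.*

The construction uses the dependence of smooth limits on the parametrization, which was observed in [LS].

*Proof.* Write $\mathbb S^n=\mathbb R^n\cup\{\infty\}$, with round metric $g_0$, and let $S=\{0\}$. Fix $a\in(0,1)$ and let $\Delta=\{(x',0):|x'|\le a\}\subset\mathbb R^{n-1}\times\mathbb R$.

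Choose a smooth function $\alpha$ on $(0,\infty)$ with $\alpha'>0$, $\alpha(0+)=a$ and $\alpha(t)=t$ for $t\ge1$. Put
$$P(t)=\operatorname{diag}(\alpha(t),\dots,\alpha(t),t),\qquad\Phi(t\xi)=P(t)\xi\quad(t>0,\ |\xi|=1).$$
For $x\ne0$, the function $t\mapsto|P(t)^{-1}x|$ has negative derivative and tends to zero as $t\to\infty$. Its limit as $t\to0$ exceeds 1 exactly when $x\notin\Delta$. Also, $\Phi$ is the identity outside the unit ball. So $\Phi$ is a diffeomorphism from $\mathbb S^n\setminus\{0\}$ onto $\mathbb S^n\setminus\Delta$.

Choose smooth functions $\alpha_i$ with $\alpha_i'>0$, $\alpha_i(t)=t$ near $0$, and $\alpha_i=\alpha$ on $[1/i,\infty)$. The same formula defines diffeomorphisms $\Phi_i$ of $\mathbb S^n$. Set $g_i=\Phi_i^*g_0$ and $g=\Phi^*g_0$. On each compact subset of $U=\mathbb S^n\setminus\{0\}$, we have $g_i=g$ for large $i$.

Let $W_j=\{|x|>1/j\}\cup\{\infty\}$. For all $i$ and $j$, the set $\Phi_i(\mathbb S^n\setminus W_j)$ is a solid ellipsoid in the unit ball with one semiaxis equal to $1/j$. Its volume is at most $C(n)/j$, and its boundary area is at most $C(n)$. So (D), (A) and (V) hold.

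The space $Y$ is the completion of $\mathbb S^n\setminus\Delta$ in its intrinsic metric. It consists of two closed hemispheres, glued along the equator except over the relative interior of $\Delta$. We have $\mu=\mathcal H^n$. The density is $1/2$ on the two open faces of the slit and $1$ elsewhere. So $Y$ is not isometric to the sphere. Finally, $\mathcal H^{n-1}(\Sigma)=2\mathcal H^{n-1}_{g_0}(\Delta)$, which tends to zero with $a$. ∎

This disproves [L, Theorem 1.3] as stated. It also shows that:

* the inequality $\theta\le1/2$ defining $\Sigma$ cannot be replaced by $\theta<1/2$;
* condition (b) cannot be replaced by smallness of $\mathcal H^{n-1}(\Sigma)$;
* bounded boundary areas do not suffice, although areas tending to zero do, by Corollary B(1).

## 6. Intrinsic flat convergence without area or diameter bounds

Let $Y'=\{\theta>0\}$ be the settled completion of $U$, and let $d_{\mathcal F}$ be the intrinsic flat distance [SW]. No curvature bound is assumed in the next theorem.

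**Theorem D.** *Let closed oriented manifolds $M_i$ converge on an oriented manifold $U$ through orientation-preserving maps $\phi_i$. Suppose that $\operatorname{Vol}M_i\to\operatorname{Vol}U<\infty$, and that $d_i(\phi_ix,\phi_iy)\to d_Y(x,y)$ for all $x,y\in U$. Then integration over $U$ is an integral cycle in $Y$, and $d_{\mathcal F}(M_i,Y')\to0$.*

*Proof.* By the uniform local Lipschitz bounds, the distances converge uniformly on compact sets. Choose compact sets $K_i\subset U_i$ that exhaust $U$ so slowly that $\phi_i|_{K_i}$ changes distances by at most $\varepsilon_i$, where $0<\varepsilon_i\to0$. Attach each $M_i$ to $Y$ by setting
$$d(a,y)=\min_{x\in K_i}\{d_i(a,\phi_ix)+\varepsilon_i+d_Y(x,y)\},$$
and measure distances between different $M_i$ through $Y$. The result is a separable metric space containing $Y$ and the $M_i$ isometrically. Embed it isometrically in $\ell^\infty$. There, $\phi_i$ converges locally uniformly to the inclusion of $U$.

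Let $T_i$ and $T$ be the currents of integration over $M_i$ and $U$, in the sense of [AK]. The current $T$ is integer rectifiable, with mass measure $\mu$.

Let $h,u_1,\dots,u_n$ be Lipschitz functions on $\ell^\infty$, with $h$ bounded, and let $K\subset U$ be compact. Weak* continuity of Jacobians gives
$$\int_{\phi_i(K)}h\,du_1\wedge\dots\wedge du_n\longrightarrow\int_Kh\,du_1\wedge\dots\wedge du_n.$$
The integrals over the complements are bounded by a fixed constant times $\operatorname{Vol}(M_i\setminus\phi_i(K))$ and $\mu(U\setminus K)$, respectively. The first volume converges to the second, which is arbitrarily small for large $K$. So $T_i\to T$ weakly. In particular $\partial T=0$, and $T$ is an integral cycle.

Wenger [W, Theorem 1.4] proved that, in a Banach space, integral currents with uniformly bounded masses and boundary masses that converge weakly to an integral current also converge in the flat distance. Applying this in $\ell^\infty$ completes the proof. ∎

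In the setting of §1.1, Theorem D has two consequences.

First, whenever (b) holds in Theorem A and $Y$ is bounded, the convergence also holds in the intrinsic flat sense.

Second, with no curvature bound, the conditions $\mathcal H^{n-1}(S)=0$, (B) and (V) already imply $d_{\mathcal F}(M_i,Y')\to0$. Indeed, by the proof of Corollary B(2), removing $S$ does not change the distances of the smooth metric $g_i$. So (B) gives $d_i\ge(1-\delta_i)d_Y$ on $U$, and (13) gives convergence of the distances. This extends the corrected [LS, Theorem 1.3] to all closed $\mathcal H^{n-1}$-null singular sets and removes its diameter and area hypotheses.
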